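\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of Group Optimality in School Choice with Multiple
Priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

Kitahara and Okumura (2023) study schools that have both an original and an
improved priority order. They show that a mechanism based on the efficiency
adjusted deferred acceptance algorithm is improved-group optimally M-stable
and responsive to improvements. This note gives a short proof. A lattice
argument turns any fair matching that the improved group weakly prefers to
the deferred acceptance outcome into a fair matching that all students
weakly prefer to it. One round of the algorithm discards no matching of the
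latter kind. The theorem then follows by induction on the number of
students, and the same induction proves student optimality under arbitrary
partial priority orders.

\newpage

\section{Introduction}

This note concerns school choice markets in which every school ranks the
students twice, for instance by test scores before and after bonus points
are given to minority students. Kitahara and Okumura (2023), hereafter KO,
call a matching M-stable if it is individually rational and non-wasteful and
respects every priority on which the two rankings agree. They select such a
matching by the efficiency adjusted deferred acceptance (hereafter EADA)
algorithm. Their main result, Theorem 3, states that no M-stable matching
Pareto dominates the selected one for the improved group, and that the
selection is responsive to improvements. It rests on their Theorem 1, on
student optimality under partial orders, and their Theorem 2, on group
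optimality.

The difficulty is that a rival matching may help the group at the expense of
the other students. The usual arguments for the EADA algorithm apply to
Pareto improvements for everyone, so they do not cover such a rival. KO
therefore follow the rival through the rounds of the algorithm, recording
when each student and each school is eliminated. They do this once for
student optimality and again for group optimality, after three claims on the
intermediate matchings.

We remove the difficulty before looking at the algorithm. First, we let each
student take the better of her assignments under the rival and under
deferred acceptance. The result is a fair matching in which nobody is worse
off than under deferred acceptance (Lemma 1). Second, we show that the fair
matchings with this property survive the first round of the EADA algorithm,
and that fairness can be checked in the smaller market which that round
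leaves (Lemma 2). One induction then yields a statement that covers both of
KO's optimality theorems, and responsiveness follows in a few lines.

The proof thus examines a single round. It needs no elimination times, no
sequence of intermediate matchings and no separate treatment of student
optimality. The group enters only through Lemma 1, and the transitivity of
the partial orders only through Lemma 2. The one result that we use without
proof is the theorem of Gale and Shapley (1962).

\section{Related literature}

The EADA algorithm is due to Kesten (2010). Tang and Yu (2014) give the
version based on underdemanded schools. They observe that students at such
schools cannot gain from a Pareto improvement, and that each round weakly
improves on the previous one. Both observations appear, with proofs, in our
Lemma 2(a) and Theorem 1(a). Erdil and Ergin (2008), Dur et al. (2019) and
Kitahara and Okumura (2021) reach constrained efficient matchings by
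improvement cycles instead.

Kojima (2012) shows that responsiveness to affirmative action conflicts with
stability, and Jiao and Shen (2021) obtain it from the EADA algorithm with
minority consent. The closest work to ours is KO. We take from their Claims
3, 4 and 6, respectively, the way transitivity is used, the observation that
students outside the group keep their improved-order priorities, and the
inclusion that yields responsiveness. Kitahara and Okumura (2026b) and
(2026a) restate the student optimality theorem and the group optimality
theorem, respectively. Our comparison of proofs refers to the 2023
manuscript; we have not examined the appendices of these two later papers.

Giving each student the better of two assignments is Conway's join operation
(Knuth (1976)). Wu and Roth (2018) study the lattice of matchings that are
fair for one linear priority profile, and Reny (2022) shows that
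priority-neutral matchings are closed under the join. Lemma 1 adapts this
argument to two matchings that are fair for different profiles. Our
contribution is to use it to reduce group domination to ordinary Pareto
domination, which makes the one-round induction possible.

\section{Model}

A \textbf{market} $G=(I,S,P)$ consists of finite sets of students $I$ and
schools $S$ and, for each student $i$, a strict linear order $P_{i}$ on
$S\cup \{\emptyset \}$, whose weak version is $R_{i}$. School $s$ has
$q_{s}\geq 1$ seats. A \textbf{matching} is a map $\mu :I\rightarrow S\cup
\{\emptyset \}$ such that $\mu (s)=\{i\mid \mu (i)=s\}$ has at most $q_{s}$
members for every $s\in S$. Student $i$ \textbf{desires} $s\in S$ at $\mu $
if $sP_{i}\mu (i)$.

A \textbf{priority profile} $\succ =(\succ _{s})_{s\in S}$ gives each school
a partial order on $I$, that is, an asymmetric and transitive relation.
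Inclusions and intersections of profiles are taken school by school. An
\textbf{extension} of $\succ $ is a profile of linear orders containing
$\succ $. A matching $\mu $ is

\begin{description}
\item \textbf{individually rational} if $\mu (i)R_{i}\emptyset $ for every
$i$;

\item \textbf{non-wasteful} if every school desired at $\mu $ is full;

\item \textbf{fair} for $\succ $ if there are no $i,j,s$ such that $i$
desires $s$ at $\mu $, $j\in \mu (s)$ and $i\succ _{s}j$;

\item \textbf{stable} for $\succ $ if it has all three properties.
\end{description}

A matching that is fair for a profile is also fair for any profile contained
in it.

For $J\subseteq I$, write $\nu \geq _{J}\mu $ if $\nu (i)R_{i}\mu (i)$ for
all $i\in J$. If in addition some member of $J$ strictly prefers $\nu $,
then $\nu $ \textbf{Pareto dominates} $\mu $ \textbf{for} $J$. When $J=I$ we
omit the reference to $J$.

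\begin{remark}
(Gale and Shapley (1962)) For a profile of linear orders, the outcome $\mu $
of the student-proposing deferred acceptance (hereafter SPDA) algorithm is
stable, and $\mu \geq \nu $ for every stable matching $\nu $.
\end{remark}

Now let each school have two linear orders, $\succ _{s}^{0}$ and $\succ
_{s}^{1}$. A matching $\mu $ is \textbf{M-fair} for $(\succ ^{0},\succ ^{1})$
if, whenever $i$ desires $s$, $j\in \mu (s)$ and one of these orders puts $i$
above $j$, the other puts $j$ above $i$. It is \textbf{M-stable} if it is
also individually rational and non-wasteful. It is $J$ \textbf{optimal
M-stable} if it is M-stable and no M-stable matching Pareto dominates it for
$J$.

\section{M-stable matchings}

Because $\succ _{s}^{0}$ and $\succ _{s}^{1}$ are linear, M-fairness fails
exactly when both of them put such an $i$ above such a $j$. This gives the
following.

\begin{remark}
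M-stability for $(\succ ^{0},\succ ^{1})$ is the same as stability for the
partial order profile $\succ ^{0}\cap \succ ^{1}$.
\end{remark}

Accordingly, in this section and the next we fix one priority profile $\succ
$ and an extension $\succ ^{\ast }$ of it. We say that $J\subseteq I$
\textbf{covers} $(\succ ,\succ ^{\ast })$ if, for all $i,j,s$,
\begin{equation*}
i\notin J\text{ and }i\succ _{s}^{\ast }j\quad \text{imply}\quad i\succ
_{s}j.
\end{equation*}
In words, only members of $J$ lose priorities when $\succ ^{\ast }$ is
relaxed to $\succ $. The set $I$ always covers $(\succ ,\succ ^{\ast })$.

For matchings $\mu $ and $\nu $, let $\mu \vee \nu $ be the map that gives
each student $i$ the better of $\mu (i)$ and $\nu (i)$.

\begin{lemma}
Let $J$ cover $(\succ ,\succ ^{\ast })$. If $\mu $ is fair for $\succ ^{\ast
}$, $\nu $ is fair for $\succ $ and $\nu \geq _{J}\mu $, then $\lambda =\mu
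\vee \nu $ is a matching that is fair for $\succ $.
\end{lemma}

\textbf{Proof.} We claim that, for each school $s$,
\begin{equation}
\lambda (s)\subseteq \mu (s)\quad \text{or}\quad \lambda (s)\subseteq \nu
(s).  \label{nest}
\end{equation}
Otherwise there are students $i\neq j$ with $\mu (i)=sP_{i}\nu (i)$ and $\nu
(j)=sP_{j}\mu (j)$. Since $j$ desires $s$ at $\mu $, which is fair for the
linear profile $\succ ^{\ast }$, we have $i\succ _{s}^{\ast }j$. Since $i$
prefers $\mu $ to $\nu $, she is not in $J$, and so $i\succ _{s}j$. But $i$
desires $s$ at $\nu $ and $j\in \nu (s)$, contrary to the fairness of $\nu $.

By (\ref{nest}), $\lambda $ respects the capacities. A student who desires
$s $ at $\lambda $ desires it at both $\mu $ and $\nu $. Both are fair for
$\succ $, so by (\ref{nest}) she is not $\succ _{s}$-above anyone in
$\lambda (s)$. \textbf{Q.E.D.}

\section{EADA algorithm}

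We describe the algorithm recursively. Capacities and priorities are always
restricted to the students and schools present. Let $DA(G)$ be the SPDA
outcome in $G$ under $\succ ^{\ast }$. If $G$ has no students, $EA(G)$ is
the empty matching. Otherwise it is obtained as follows.

\begin{description}
\item[Step 1] Put $\mu =DA(G)$. Let $\bar{S}$ be the set of schools that
some student desires at $\mu $, and let $\bar{I}$ be the set of students
whom $\mu $ assigns to $\bar{S}$. The other schools are called
underdemanded.

\item[Step 2] Say that $s\in \bar{S}$ is \textbf{closed} to $i\in \bar{I}$
if some $h\in I\setminus \bar{I}$ desires $s$ at $\mu $ and $h\succ _{s}i$.
Obtain $\bar{P}_{i}$ by restricting $P_{i}$ to $\bar{S}\cup \{\emptyset \}$
and moving the schools closed to $i$ below $\emptyset $. Put $\bar{G}=(\bar{I
},\bar{S},\bar{P})$.

\item[Step 3] Let $EA(G)$ agree with $\mu $ on $I\setminus \bar{I}$ and with
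$EA(\bar{G})$ on $\bar{I}$.
\end{description}

Appendix A.1 checks that $\bar{I}\neq I$, so that the recursion ends, and
that $EA(G)$ is the matching which KO denote by $EA(\succ ,\succ ^{\ast })$.

The orders $P_{i}$ and $\bar{P}_{i}$ agree on the options that are not
closed to $i$, and an individually rational matching of $\bar{G}$ uses only
such options. Hence two such matchings compare in the same way under $P$ and
under $\bar{P}$. Moreover, at such a matching, $i$ desires $s\in \bar{S}$
under $\bar{P}$ if and only if she desires it under $P$ and it is not closed
to her.

For a matching $\lambda $ of $G$, let $\bar{\lambda}$ be its restriction to
$\bar{I}$.

\begin{lemma}
Let $\mu =DA(G)$, and let $\lambda $ be a matching of $G$ with $\lambda \geq
\mu $.

\begin{description}
\item[(a)] $\lambda $ is individually rational and non-wasteful, it agrees
with $\mu $ outside $\bar{I}$, and $\bar{\lambda}$ is a matching of $\bar{G}$.

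\item[(b)] $\lambda $ is fair for $\succ $ in $G$ if and only if $\bar{
\lambda}$ is individually rational and fair for $\succ $ in $\bar{G}$.
\end{description}
\end{lemma}

\textbf{Proof.} (a) Individual rationality is inherited from $\mu $. A
student whose assignment changes moves to a school that she desires at $\mu $,
hence into $\bar{S}$. So $\lambda $ keeps all of $\bar{I}$ in $\bar{S}$.
As $\mu $ is non-wasteful, $|\bar{I}|=\sum_{s\in \bar{S}}q_{s}$. Thus $\bar{I
}$ still fills $\bar{S}$, and nobody else can have moved. Every school
desired at $\lambda $ is desired at $\mu $, so it lies in $\bar{S}$ and is
full.

(b) Let $\lambda $ be fair. By (a), a student outside $\bar{I}$ desires the
same schools at $\lambda $ as at $\mu $. So $\lambda $ assigns nobody to a
school closed to her, and $\bar{\lambda}$ is individually rational in $\bar{G
}$. It is fair because passing to $\bar{G}$ creates no new desires.

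Conversely, let $\bar{\lambda}$ be individually rational and fair in $\bar{G}
$. Suppose that $i$ desires $s$ at $\lambda $, $j\in \lambda (s)$ and
$i\succ _{s}j$. Then $i$ desires $s$ at $\mu $, so $s\in \bar{S}$ and $j\in
\bar{I}$. By individual rationality, $s$ is not closed to $j$. Hence $i\in
\bar{I}$ and, by the transitivity of $\succ _{s}$, $s$ is not closed to $i$
either. Thus $i$ desires $s$ at $\bar{\lambda}$ in $\bar{G}$, contrary to
fairness. \textbf{Q.E.D.}

\bigskip

The two lemmas combine to give the following result.

\begin{theorem}
Let $J$ cover $(\succ ,\succ ^{\ast })$, and let $\mu ^{\ast }=EA(G)$.

\begin{description}
\item[(a)] $\mu ^{\ast }$ is stable for $\succ $, and $\mu ^{\ast }\geq DA(G)
$.

\item[(b)] If a matching $\nu $ is fair for $\succ $ and $\nu \geq _{J}\mu
^{\ast }$, then $\mu ^{\ast }\geq \nu $.
\end{description}
\end{theorem}

See Appendix A.2 for the proof.

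Part (b) says more than optimality for $J$: a fair matching that hurts no
member of $J$ can help no student at all, inside or outside $J$. Taking $J=I$
gives Theorem 1 of KO.

\begin{corollary}
For any partial order profile $\succ $ and any extension $\succ ^{\ast }$,
$EA(\succ ,\succ ^{\ast })$ is stable for $\succ $, and no matching that is
stable for $\succ $ Pareto dominates it.
\end{corollary}

\section{Improvements}

We now recall the remaining definitions of KO. All profiles $\succ
^{0},\succ ^{1},\succ ^{2}$ in this section are linear. The profile $\succ
^{1}$ is an \textbf{improvement} of $\succ ^{0}$ for $J$ if $j\succ
_{s}^{0}i $ and $i\succ _{s}^{1}j$ together imply $i\in J$. It \textbf{more
improves} $\succ ^{0}$ \textbf{than} $\succ ^{2}$ for $J$ if

\begin{description}
\item[(i)] both $\succ ^{1}$ and $\succ ^{2}$ are improvements of $\succ ^{0}
$ for $J$;

\item[(ii)] $\succ ^{1}$ is an improvement of $\succ ^{2}$ for $J$;

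\item[(iii)] $i\succ _{s}^{0}j$ and $j\succ _{s}^{2}i$ together imply
$j\succ _{s}^{1}i$.
\end{description}

A mechanism $\phi $ assigns a matching to each pair of linear profiles. It
is \textbf{improved-group optimally M-stable} if $\phi (\succ ^{0},\succ
^{1})$ is $J$ optimal M-stable for $(\succ ^{0},\succ ^{1})$ whenever $\succ
^{1}$ is an improvement of $\succ ^{0}$ for $J$. It is \textbf{responsive to
improvements} if $\phi (\succ ^{0},\succ ^{2})$ does not Pareto dominate
$\phi (\succ ^{0},\succ ^{1})$ for $J$ whenever $\succ ^{1}$ more improves
$\succ ^{0}$ than $\succ ^{2}$ for $J$. The mechanism of KO is
\begin{equation*}
\phi ^{\ast }(\succ ^{0},\succ ^{1})=EA(\succ ^{0}\cap \succ ^{1},\ \succ
^{1}).
\end{equation*}

\begin{theorem}
(KO, Theorems 2 and 3) Both improved-group optimal M-stability and
responsiveness to improvements hold for $\phi ^{\ast }$.
\end{theorem}

Appendix A.3 derives this from Theorem 1.

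\section*{References}

\begin{description}
\item Dur, U., Gitmez, A., Y\i lmaz, \"{O}. 2019. School choice under
partial fairness. Theoretical Economics 14(4), 1309--1346.

\item Erdil, A., Ergin, H. 2008. What's the matter with tie-breaking?
Improving efficiency in school choice. American Economic Review 98(3),
669--689.

\item Gale, D., Shapley, L.S. 1962. College admissions and the stability of
marriage. American Mathematical Monthly 69(1), 9--15.

\item Jiao, Z., Shen, Z. 2021. School choice with priority-based affirmative
action: A responsive solution. Journal of Mathematical Economics 92, 1--9.

\item Kesten, O. 2010. School choice with consent. Quarterly Journal of
Economics 125(3), 1297--1348.

\item Kitahara, M., Okumura, Y. 2021. Improving efficiency in school choice
under partial priorities. International Journal of Game Theory 50, 971--987.

\item Kitahara, M., Okumura, Y. 2023. School choice with multiple
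priorities. arXiv:2308.04780. (Numbering follows the revised version.)

\item Kitahara, M., Okumura, Y. 2026a. School choice problems with priority
adjustments. arXiv:2609.12558.

\item Kitahara, M., Okumura, Y. 2026b. Stable improvement cycle mechanism
versus efficiency-adjusted deferred acceptance mechanism beyond weak
priority orders. arXiv:2609.12543.

\item Knuth, D.E. 1976. Mariages stables. Les Presses de l'Universit\'{e} de
Montr\'{e}al.

\item Kojima, F. 2012. School choice: Impossibilities for affirmative
action. Games and Economic Behavior 75(2), 685--693.

\item Reny, P.J. 2022. Efficient matching in the school choice problem.
American Economic Review 112(6), 2025--2043.

\item Tang, Q., Yu, J. 2014. A new perspective on Kesten's school choice
with consent idea. Journal of Economic Theory 154, 543--561.

\item Wu, Q., Roth, A.E. 2018. The lattice of envy-free matchings. Games and
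Economic Behavior 109, 201--211.
\end{description}

\section*{Appendices}

\subsection*{A.1. The recursive description of the EADA algorithm}

Termination is the observation made in Appendix A.2 of KO. Let $I\neq
\emptyset $, and run the SPDA algorithm one application at a time. A school
belongs to $\bar{S}$ exactly when it rejects somebody. If nobody is
rejected, then $\bar{I}$ is empty. Otherwise, the last student to be
rejected either stays unmatched or takes a vacant seat, at a school that has
rejected nobody and never will. She is not in $\bar{I}$, so $\bar{I}\neq I$.

Unfolding the recursion gives the rounds of KO, with one difference in
wording. They use the original preference of a departing student $h$, rather
than her current one, to decide whether she desires $s$. This matters only
if $s$ was closed to $h$ in an earlier round, on account of some $g\succ
_{s}h$. In that case $g\succ _{s}i$ whenever $h\succ _{s}i$, so $s$ is
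already unacceptable to every remaining student to whom $h$ could close it.
The two descriptions therefore produce the same matching.

\subsection*{A.2. Proof of Theorem 1}

We use induction on $|I|$, the case $I=\emptyset $ being trivial. Put $\mu
=DA(G)$. Since $|\bar{I}|<|I|$ and $J\cap \bar{I}$ covers the restricted
profiles, the theorem holds for $\bar{G}$ and $J\cap \bar{I}$.

(a) As $\mu $ is fair for $\succ $, Lemma 2(b) shows that $\bar{\mu}$ is
individually rational in $\bar{G}$. Passing to $\bar{G}$ creates no new
desires and leaves the schools of $\bar{S}$ full, so $\bar{\mu}$ is stable
for $\succ ^{\ast }$ in $\bar{G}$. The induction hypothesis and Remark 1 give
\begin{equation*}
EA(\bar{G})\geq DA(\bar{G})\geq \bar{\mu},
\end{equation*}
and hence $\mu ^{\ast }\geq \mu $. The restriction of $\mu ^{\ast }$ to
$\bar{I}$ is $EA(\bar{G})$, which is stable for $\succ $ in $\bar{G}$ by the
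induction hypothesis. By Lemma 2, $\mu ^{\ast }$ is stable for $\succ $ in
$G $.

(b) By (a), $\nu \geq _{J}\mu ^{\ast }\geq \mu $. By Lemma 1, $\lambda =\mu
\vee \nu $ is a matching that is fair for $\succ $. Since $\lambda \geq \mu $,
Lemma 2 shows that $\lambda =\mu =\mu ^{\ast }$ outside $\bar{I}$, and
that $\bar{\lambda}$ is individually rational and fair for $\succ $ in $\bar{
G}$. From $\lambda \geq \nu \geq _{J}\mu ^{\ast }$ we get $\bar{\lambda}\geq
_{J\cap \bar{I}}EA(\bar{G})$, so the induction hypothesis yields $EA(\bar{G}
)\geq \bar{\lambda}$. Therefore $\mu ^{\ast }\geq \lambda \geq \nu $.
\textbf{Q.E.D.}

\subsection*{A.3. Proof of Theorem 2}

Let $\succ ^{1}$ be an improvement of $\succ ^{0}$ for $J$. If $i\notin J$
and $i\succ _{s}^{1}j$, then $j\succ _{s}^{0}i$ is excluded, so $i\succ
_{s}^{0}j$. Thus $J$ covers $(\succ ^{0}\cap \succ ^{1},\succ ^{1})$. By
Theorem 1 and Remark 2, $\phi ^{\ast }(\succ ^{0},\succ ^{1})$ is $J$
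optimal M-stable for $(\succ ^{0},\succ ^{1})$.

Now suppose that $\succ ^{1}$ more improves $\succ ^{0}$ than $\succ ^{2}$
for $J$. If $i\succ _{s}^{0}j$ and $i\succ _{s}^{1}j$, then (iii) excludes
$j\succ _{s}^{2}i$. Hence
\begin{equation*}
(\succ ^{0}\cap \succ ^{1})\subseteq (\succ ^{0}\cap \succ ^{2}).
\end{equation*}
The matching $\phi ^{\ast }(\succ ^{0},\succ ^{2})$ is stable for the larger
profile by Theorem 1(a), and so for the smaller one. It is therefore
M-stable for $(\succ ^{0},\succ ^{1})$. By (i) and the first paragraph, it
does not Pareto dominate $\phi ^{\ast }(\succ ^{0},\succ ^{1})$ for $J$.
\textbf{Q.E.D.}

\end{document}
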